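# Linearly stable choreographic solutions of every topological type in the Newtonian $(n+3)$-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many simple choreographies of the Newtonian $n$-body problem are known, and almost all of those tested are unstable. Ouyang and Xie asked for stable ones other than the figure eight, since those are the ones that could be observed. We prove that, in the presence of three further bodies, stability restricts neither the number of bodies in a choreography nor its topology. For every $n\ge3$ and every topological type, a system made of a star, two planets and $n$ equal small masses has a linearly stable solution in which the small masses perform a simple choreography of that type in a rotating frame. The solution is also linearly stable in space, and it can be chosen periodic in the inertial frame. The same holds for multiple choreographies with equally many bodies on each curve, and for all pure braids. The proof uses no numerical integration.

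**AMS classification number:** 70F10, 70F15, 70H12, 37N05, 20F36.

## 1. Introduction

A *simple choreography* is a collision-free periodic motion of $n$ bodies with $x_j(t+T)=x_{j+1}(t)$ for $j\in\mathbf Z/n$. In the plane, the motion on $[0,T]$ is a braid whose permutation is an $n$-cycle. The conjugacy class of this braid is the *type* of the choreography. Types correspond to the connected components of the space of choreographic loops [12].

The figure eight was found by Moore [13] and proved to exist by Chenciner and Montgomery [3]. Many other choreographies followed, numerically [2, 18] and by variational methods [4, 20]. The braids of the solutions in [20] are studied in [6]. For three equal masses, every reduced free homotopy class contains a periodic solution [11]. These existence theorems do not give stability.

Stable examples are scarce. The linear stability of the eight was established with a computer in [7, 15]. Ouyang and Xie [14] found the star pentagon and related four-body choreographies, and checked their linear stability numerically. Recent work certifies five stable spatial three-body choreographies [21] and treats certain four-body double-double orbits [9]. For large $n$, the classical stable example needs an additional body. It is Maxwell's ring, a rigid polygon around a dominant mass [10].

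The motivation in [14] is to learn which choreographies could be seen in a stellar system. We show that every topological type can occur in a linearly stable way.

**Theorem 1.1.** *Let $n\ge3$ and let $\beta$ be an $n$-braid whose permutation is an $n$-cycle. There are $\varepsilon\in(0,1)$ and a sequence $\delta\to0$ for which the planar Newtonian problem of $n+3$ bodies with masses*
$$1,\qquad (1+\varepsilon)\delta^2,\quad (1-\varepsilon)\delta^2,\qquad \delta^{17/2},\dots,\delta^{17/2}$$
*has a solution with the following properties in a uniformly rotating frame.*

1. (Noncollision) *No two bodies collide.*
2. (Choreographic) *The three large bodies have a period $T^*$, and the small bodies satisfy $x_j(t+T^*)=x_{j+1}(t)$.*
3. (Type) *The choreography of the small bodies has type $\beta$.*
4. (Geometry) *The two planets stay near the unit circle about the star, roughly $60^\circ$ apart. The small bodies form a swarm of diameter $O(\delta)$ between them.*
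5. (Stability) *The solution is linearly stable in the plane and in space, under perturbations of all $n+3$ bodies.*

Linear stability is understood modulo the classical integrals and symmetries; see Definition 4.1. The theorem extends to other permutations and to the inertial frame.

**Theorem 1.2.** *Suppose that the permutation of $\beta$ consists of $k$ cycles of equal length. Then Theorem 1.1 holds with $x_j(t+T^*)=x_{j+k}(t)$ in property 2. In particular, every pure braid occurs. The solution can be chosen periodic in the inertial frame, where the small bodies again form $k$ simple choreographies of $n/k$ bodies each.*

**Remark 1.3.** The three large bodies are essential to the proof. I do not settle whether $n$ equal masses alone have a stable choreography for every $n$, and I make no claim of nonlinear stability. The prescribed braid is the one formed by the small bodies in the rotating frame.

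**Remark 1.4.** The swarm has a slow oscillation, which brings its members into conjunction, and a fast epicyclic one. At a conjunction, the phase of the epicycle decides whether two bodies simply pass or make an extra turn about each other. We prescribe these phases by Kronecker's theorem. Some conjunctions spell out the braid. Others are placed close to collision, so that the averaged mutual potential becomes a convex logarithmic barrier. Its minimum gives the stable solution.

Prescribing crossings by Kronecker's theorem is an idea from the theory of billiard and Fourier knots [8, 19]. Co-orbital averaging is standard [16], as is the epicyclic description of encounters [5]. Obtaining stable orbits from extrema of an averaged potential goes back to Poincaré. That principle is used for rings in [10] and for choreographies of repelling particles in [17].

Section 2 sets up the problem and restates the main theorems as Theorems 2.6 to 2.8. Section 3 proves existence, and Section 4 proves linear stability. Section 5 classifies the solutions by their rotation angle. The two appendices contain the explicit calculations.

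## 2. Settings and Restatement of the Main Theorems

Fix $\beta$ as in Theorem 1.2; Theorem 1.1 is the case $k=1$. Constants may depend on everything except $\delta$. Error terms in smooth expansions include their derivatives in the phase variables in use. We write $\omega$ for the area form on $\mathbf C$, with the sign dictated by the coordinates.

Label the planets by $\pm$ and the small bodies by $j\in\mathbf Z/n$. Their masses are $\delta^2m_i$, where $m_\pm=1\mp\varepsilon$ and $m_j=m$. We will take
$$m=\delta^{13/2},\qquad \eta=m/\delta^3=\delta^{7/2}.$$
In heliocentric positions $q_i\in\mathbf C$ and barycentric velocities $v_i$, the symplectic form is $\sum m_i\,dq_i\wedge dv_i$ and the Hamiltonian is
$$H=\sum_i m_i\Big(\frac{|v_i|^2}2-\frac1{|q_i|}\Big)+\delta^2\Big(\frac12\Big|\sum_i m_iv_i\Big|^2-\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}\Big).\tag{2.1}$$
For each body use Poincaré variables: the mean longitude $\lambda$, its action $\Lambda$, and the complex eccentricity variable $z$. The form is $d\lambda\wedge d\Lambda+\omega(z)$, and
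$$q=e^{\mathrm i\lambda}\Big(\Lambda^2-\operatorname{Re}(\bar ze^{\mathrm i\lambda})+2\mathrm i\operatorname{Im}(\bar ze^{\mathrm i\lambda})+O(|z|^2+|z||\Lambda-1|)\Big).\tag{2.2}$$
Put
$$\Lambda=1+\delta I,\quad z=\delta\zeta,\quad \theta=\lambda-t,\quad s=\delta t,\qquad V(\theta)=\frac1{2|\sin(\theta/2)|}-\cos\theta .$$
On functions of time, a prime denotes $d/ds$.

### The restricted problem

First set $m=0$, and keep the longitudes of the planets apart from each other and from that of a small body.

**Lemma 2.1.** *There is a rotation-equivariant change of variables $\Psi$, smooth in $\delta$, with the following properties. It acts symplectically on the planets, independently of the small body. For fixed planetary variables it acts symplectically on the small body. It changes $\lambda,I$ by $O(\delta^2)$ and $\zeta$ by $O(\delta)$.*

*Up to $O(\delta^{20})$, the new equations are autonomous, smooth in $\delta$, and invariant under a common shift of the $\theta_i$ and under a common rotation of the $\zeta_i$. They have the form*
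$$\theta_i'=-3I_i+O(\delta),\qquad I_i'=\sum_{\nu=\pm,\ \nu\ne i}m_\nu V'(\theta_i-\theta_\nu)+O(\delta),\qquad \zeta_i'=O(\delta).\tag{2.3}$$

*Proof.* In the time $t$ the vector field is $Y+\delta X_\delta$, where $Y=\sum\partial_{\lambda_i}$ has a periodic flow and $X_\delta$ is smooth in $\delta$. Apply single-frequency averaging by Lie transforms to high order. The generators arise from $X_\delta$ by brackets and by integration along $Y$. They therefore inherit its equivariance, its triangular form and its Hamiltonian character.

The $\lambda$- and $I$-components of $X_0$ are those displayed in (2.3), and they are already $Y$-invariant. This gives the size of $\Psi$. The normal form commutes with $Y$ and with rotations, which gives the two invariances. Finally, the $\zeta$-component of $X_0$ does not depend on $\zeta$, so its average vanishes by equivariance. ∎

We choose a *reference motion* of the truncated system (2.3) on which every $\zeta_i$ vanishes. There the relative motion of the planets has one degree of freedom. At $\delta=0$, the half-separation $\phi=(\theta_+-\theta_-)/2$ satisfies
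$$\phi''=-3V'(2\phi).$$
Take the oscillation about $\pi/6$ with maximum $\phi(0)=\pi/6+\alpha$, and call its period $S$. Adjust the common level of $I_\pm$ so that $\theta_\pm$ are periodic. The next lemma is proved in Appendix A.

**Lemma 2.2.** *There are $\varepsilon>0$ and an open interval of amplitudes $\alpha>0$ with the following properties. Parts (a) to (d) refer to $\delta=0$.*

(a) *The small body has an $S$-periodic motion $\theta_*$ between the planets. The deviation $y=\theta-\theta_*$ satisfies $y''+A_1y+A_2y^2+\dots=0$. The linear part has a solution $Re^{\mathrm i\Phi}$, where $R>0$ is $S$-periodic, $\Phi'=R^{-2}$ and $\Phi(0)=0$. The angle $\rho=\Phi(S)$ satisfies $\rho\notin\pi\mathbf Z$ and $d\rho/d\alpha\ne0$.*

(b) *The Birkhoff normal form at $\theta_*$ begins with $-c|A|^2-K|A|^4$, where $K>0$.*

(c) *$R$ has exactly two critical points per period, both nondegenerate. As a $\rho$-periodic function of $\Phi$, $R^2$ has a nonzero first Fourier coefficient.*

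(d) *Let $p$ be the periodic solution of $p_{\Phi\Phi}+4\mathrm ip_\Phi-3p=-A_2R^5/2$. Then $R^2\operatorname{Im}p$ is not constant.*

(e) *Over one period, the linearized equations multiply $(\zeta_+,\zeta_-)$ by $1+\mathrm i\delta SG+O(\delta^2)$. When $\zeta_\pm=0$, they multiply the $\zeta$ of the small body by $1+\mathrm i\delta Sg+O(\delta^2)$. The eigenvalues of $G$ are real, distinct and smaller than $g$. The eigenvalues of the corresponding matrix $G^\perp$ for inclinations, defined in Section 4, are also smaller than $g$.*

By (a), the reference motion continues smoothly to small $\delta$. Suppose now that, at some amplitude $\alpha_0$,
$$\rho=\frac{J\pi}{nQ},\qquad J\equiv2k\pmod{2n},\qquad \gcd(J,Q)=1,\tag{2.4}$$
and that $e^{\mathrm i\rho}$ is not a root of unity of order at most six. Put $T=QS/\delta$, and let $\kappa\in[1,2]$ be a parameter.

**Lemma 2.3.** *There are a smooth function $\alpha(\delta)$ with $\alpha(0)=\alpha_0$ and time-dependent coordinates $(a,b)\in\mathbf C^2$ for the small body such that, on bounded sets,*
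$$\begin{aligned}\theta&=\theta_*+\delta R\operatorname{Re}(ae^{\mathrm i\Phi})+\delta^2R\big(\operatorname{Re}(pa^2e^{2\mathrm i\Phi})+p_0|a|^2\big)+O(\delta^3),\\ I&=I_*-\tfrac\delta3\,\partial_s\big(R\operatorname{Re}(ae^{\mathrm i\Phi})\big)+O(\delta^2),\qquad \zeta=\delta b+O(\delta^2).\end{aligned}\tag{2.5}$$
*Here $p_0$ is a function of $s$, and $\theta_*,I_*,R,\Phi,S,K$ depend smoothly on $\delta$. The symplectic form is $\delta^3\Omega_0$, where $\Omega_0=\frac13\omega(a)+\delta\,\omega(b)$. With the planets on the reference motion, the truncated equations have the $\Omega_0$-Hamiltonian*
$$-K\delta^2(|a|^2-1)^2-\kappa\eta|b|^2+O(\delta^4).\tag{2.6}$$
*Moreover, there are smooth functions $g_1,g_2$, with $g_1(0)=QSg$ and $g_2(0)\neq0$, for which the following holds. Suppose that*
$$T-\delta g_1(\delta)+\kappa\delta^{5/2}g_2(\delta)=2\pi N-\frac{2\pi k}n,\qquad N\in\mathbf N.\tag{2.7}$$
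*Then the state with coordinates $(a,b)$ at time $T$, rotated back by the angle $T$, has coordinates $e^{2\pi\mathrm ik/n}(a,b)$ at time $0$.*

*Proof.* By Lemma 2.1, the small body has a Hamiltonian
$$K_0(s,\theta,I)+\delta^2K_1(s,\theta,I,|\zeta|^2)$$
for the form $d\theta\wedge dI+\delta\omega(\zeta)$. Treat $|\zeta|^2$ as a parameter, and pass to the periodic Birkhoff normal form through degree five. A rotation of $\zeta$ by an angle $O(\delta)$ makes the whole change symplectic. In the resulting $S$-periodic coordinates, the Hamiltonian is
$$-c|A|^2-K|A|^4+\delta^2c'|B|^2+O\big(|A|^6+\delta^2|B|^2(|A|^2+|B|^2)\big).$$
Since $d\rho/d\alpha\ne0$, we can choose $\alpha(\delta)$ so that the circle $|A|=\delta$ turns by exactly $J\pi/n$ in $Q$ periods. Let $\delta a$ be $A$ in the frame that follows this rotation.

Let $\delta b$ be $B$ in a frame that follows the linear rotation of $B$, with a mismatch that leaves the term $-\kappa\eta|b|^2$. This mismatch is a nonzero multiple of $\kappa\eta/\delta$. Rotating back multiplies $\zeta$ by $e^{-\mathrm iT}$. This gives (2.6) and (2.7).

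At $\delta=0$, the substitution $y=RX$ gives $X_{\Phi\Phi}+X+A_2R^5X^2+\dots=0$. Solving this equation to second order gives (2.5). ∎

For large $N$, equation (2.7) determines $\delta=\delta_N(\kappa)\sim QS/(2\pi N)$. Only these values of $\delta$ are used below.

### Encounters

Choose $\psi\in(0,\pi/n)$ and $b_*>0$, and put
$$a_j^0=e^{\mathrm i(\psi+2\pi j/n)},\qquad b_j^0=b_*a_j^0 .$$
Let $\mathcal X=\{(ra_j^0+c)_j: r\in\mathbf R,\ c\in\mathbf C\}$ be the space of dilations and translations of this polygon. We describe the swarm by $\xi=(x,u,b)$, where
$$a=a^0+\delta^{3/4}x+\delta u,\qquad x\in\mathcal X,\quad u\in\mathcal X^\perp,$$
and $b$ is near $b^0$. The map $(\sigma a)_{j+k}=e^{2\pi\mathrm ik/n}a_j$ acts on each of $x,u,b$. It fixes $a^0$ and $b^0$, and $\sigma^n$ is the identity.

Define the *conjunction times* $s_l\in(0,QS)$ by
$$\psi+\Phi(s_l)=l\pi/n,\qquad l=1,\dots,J .$$
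At $s_l$, each pair $\{i,j\}$ with $i+j+l\equiv0\pmod n$ has an *encounter*. Order the pair so that $a^0_ie^{\mathrm i\Phi}=e^{\mathrm id}$ and $a^0_je^{\mathrm i\Phi}=e^{-\mathrm id}$, with $d\in\frac\pi n\{1,\dots,n-1\}$. Pairs meeting at the same time are disjoint and have different values of $d$. Put
$$\ell_{ij}=\operatorname{Im}\frac{u_i-u_j}{a_i^0-a_j^0},\qquad f_{ij}=\log\frac{b_i-b_j}{b_i^0-b_j^0},\qquad c_l=\frac{s_l}\delta+\theta_*(s_l)+\Phi(s_l)-\frac\pi2 .$$

Hold $\xi$ fixed, and evaluate $R$ and $p$ at $s_l$. By (2.5), for bounded $t-s_l/\delta$,
$$\theta_i-\theta_j=-\frac{2\delta^2\sin d}R\big(\tau+o(1)\big),\qquad \tau=t-\frac{s_l}\delta+R^2(\ell_{ij}+2\cos d\operatorname{Im}p),$$
and $I_i-I_j=2\delta\sin d/(3R)+o(\delta)$. The map $\Psi$ changes $q_i-q_j$ by only $O(\delta^3)$, because the variables of the two bodies differ by $O(\delta)$. Thus (2.2) gives
$$e^{-\mathrm i\lambda_j}(q_i-q_j)=\delta^2D\big(\gamma_{h,\vartheta}(\tau)+o(1)\big),\qquad D=\frac{4\sin d}{3R},\tag{2.8}$$
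where
$$\gamma_{h,\vartheta}(\tau)=1-h\cos(\tau+\vartheta)+\mathrm i\big(-\tfrac32\tau+2h\sin(\tau+\vartheta)\big),$$
$$h=\tfrac32b_*R\,e^{\operatorname{Re}f_{ij}},\qquad \vartheta=c_l-\operatorname{Im}f_{ij}-R^2(\ell_{ij}+2\cos d\operatorname{Im}p).\tag{2.9}$$
The term $\cos d\operatorname{Im}p$ will let us treat simultaneous encounters separately. This is why the two planets have unequal masses.

For $h\ge1$ put $\chi(h)=\frac43\sqrt{h^2-1}-\arccos(1/h)$. Then $\chi(1)=0$ and $\chi'>0$ for $h>1$. Also put
$$F(h,\vartheta)=\int_{\mathbf R}\big(|\gamma_{h,\vartheta}|^{-1}-|\gamma_{0,0}|^{-1}\big)\,d\tau .$$
The next lemma is proved in Appendix B.

**Lemma 2.4.** *Let $|\vartheta|\le\pi$, and suppose that $h<1$, or that $h>1$ and $\chi(h)<\pi$.*

(a) *The curve $\gamma$ meets the origin exactly on the walls $|\vartheta|=\chi(h)$. If $h>1$ and $|\vartheta|<\chi(h)$, its argument changes by $-3\pi$, and we call the encounter **twisted**. At all other points off the walls its argument changes by $-\pi$.*

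(b) *$F$ is smooth off the walls. Let $P_0$ lie on a wall, and let $L$ be the differential of a defining function of that wall at $P_0$. As $\mu\to0$, the first and second derivatives of $P\mapsto F(P_0+\mu P)$ converge to those of $-C\log|L(P)|$, for some $C>0$, locally uniformly where $L\ne0$.*

The mutual attraction of the small bodies adds $-\eta U$ to their Hamiltonian, where
$$U(s,\xi)=\sum_{i<j}\frac{\delta}{|q_i-q_j|}$$
and the sum runs over pairs of small bodies.

**Lemma 2.5.** *Let $\delta\to0$ along a sequence on which all the $c_l$ converge modulo $2\pi$. Let $\xi$ range over a compact set on which no limiting encounter lies on a wall. Then*
$$\int_0^{QS}\sup_\xi|\partial_\xi^rU|\,ds\le C\qquad(r=1,2,3).$$
*The first and second derivatives of $\int_0^{QS}U\,ds$ converge uniformly to those of $\sum F(h,\vartheta)/D$, summed over all encounters.*

*Proof.* For a given pair, let $\Delta$ be the distance from $s$ to the nearest of its encounter times. By (2.5) and (2.8),
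$$|q_i-q_j|\ge c\,\delta(\delta+\Delta),\qquad |\partial_\xi^r(q_i-q_j)|\le C(\delta^2+\delta^{7/4}\Delta).$$
The contribution of this pair to $|\partial^r_\xi U|$ is therefore at most
$$C\,\frac{\delta+\delta^{3/4}\Delta}{(\delta+\Delta)^2}.$$
The second term has integral $O(\delta^{3/4}|\log\delta|)$. In the variable $\tau$, the first is bounded by $C(1+|\tau|)^{-2}$. Dominated convergence and (2.8) finish the proof. ∎

The first term of (2.6), divided by $\eta$, tends to $-4K(\operatorname{Re}\,\overline{a_j^0}x_j)^2$ for body $j$. So the limiting averaged potential is
$$W(\xi)=\sum\frac{F(h,\vartheta)}D+QS\sum_j\Big(4K\big(\operatorname{Re}\,\overline{a_j^0}x_j\big)^2+\kappa|b_j|^2\Big),\qquad \overline W=\sum_{r=0}^{n-1}W\circ\sigma^r.\tag{2.10}$$
The main theorems now reduce to the following three statements.

**Theorem 2.6 (Minimizer).** *One can choose $J,Q,\psi,b_*$ and a sequence $N\to\infty$ on which the $c_l$ converge modulo $2\pi$, so that the following holds for every $\kappa\in[1,2]$. The function $\overline W$ has a nondegenerate local minimum $\xi_*$ off the walls. This minimum is fixed by $\sigma$ and is continuous in $\kappa$. The motion of the small bodies with $\xi\equiv\xi_*$ on $[0,T]$ has a braid conjugate to $\beta$, up to full twists.*

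**Theorem 2.7 (Continuation).** *For large $N$ in this sequence, the full Hamiltonian (2.1) has a collision-free solution with $\xi=\xi_*+o(1)$ on $[0,T]$ and*
$$q_\pm(t+T^*)=e^{\mathrm i\Theta}q_\pm(t),\qquad q_j(t+T^*)=e^{\mathrm i\Theta}q_{j+k}(t).\tag{2.11}$$
*Both $T^*$ and $\Theta$ equal $T+O(\delta^4)$ and are continuous in $\kappa$.*

**Theorem 2.8 (Stability).** *For large $N$, this solution is linearly stable in the plane and in space.*

## 3. Proof of Theorems 2.6 and 2.7

*Proof of Theorem 2.6.* Steps 2 to 4 take place at $\delta=0$.

**Step 1. The braid.** Suppose first that $b=0$. In rescaled polar coordinates, the swarm is then $o(1)$-close to the image of the rotating polygon $a^0e^{\mathrm i\Phi}$ under a periodic family of invertible linear maps. Call its braid $\beta_0$. Its permutation is $j\mapsto j+k$. After conjugating $\beta$, we may assume that $\beta\beta_0^{-1}$ is pure.

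For $b$ near $b^0$, the order of the bodies in longitude is unchanged outside bounded $\tau$-intervals around the encounters. By Lemma 2.4, an untwisted encounter gives the same crossing as for $b=0$. A twisted encounter adds one full turn of the pair along the chord joining it. Transporting these chords back to time $0$, we obtain the braid
$$A_{i_1j_1}A_{i_2j_2}\cdots A_{i_rj_r}\,\beta_0 .\tag{3.1}$$
There is one factor for each twisted encounter, in order of time. Here $A_{ij}$ is the twist along the chord $\{i,j\}$ of $a^0$, and all these twists have the same sense.

The $A_{ij}$ generate the pure braid group. In a suitable order, their product, with each appearing once, is a full twist, and full twists are central [1]. Modulo full twists, each $A_{ij}^{-1}$ is therefore a product of the other generators. Hence every pure braid equals a word in the $A_{ij}$ without inverses, modulo full twists.

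**Step 2. The active arc.** By Lemma 2.2(a), we can fix an amplitude $\alpha_*$ at which $\rho_*/\pi$ is irrational. Fix also $\psi_*\in(0,\pi/n)$. Write $h_0(s)=\frac32b_*R(s)$, and call a time *active* if $h_0>1$.

Choose $b_*$ so that $\max h_0$ is slightly larger than $1$. By Lemma 2.2(c), the active times form one short arc modulo $S$. We arrange that its $\Phi$-length is less than $\rho_*/(8n)$ and that $\chi(\max h_0)<\pi/n$.

The function $R^2\operatorname{Im}p$ is analytic and nonconstant. So we can also arrange that the numbers
$$2R^2\cos d\operatorname{Im}p,\qquad d\in\tfrac\pi n\{1,\dots,n-1\},\tag{3.2}$$
are distinct modulo $2\pi$ at an endpoint of the arc. At that endpoint $\chi(h_0)$ vanishes. Hence there are two nearby active points, with different values of $R$, at which the numbers (3.2) are more than $2\chi(h_0)$ apart modulo $2\pi$.

At each of these two points, consider the four linear forms
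$$\pm(\operatorname{Im}f+R^2\ell)\pm h_0\chi'(h_0)\operatorname{Re}f,\qquad(\ell,f)\in\mathbf R\times\mathbf C.\tag{3.3}$$
The eight forms come in opposite pairs and span the dual space. So they are all nonnegative only at the origin, and this property survives small changes of the individual forms. Choose closed active arcs $\mathcal I_1,\mathcal I_2$ around the two points, small enough that both this property and the separation of (3.2) persist.

**Step 3. Selecting encounters.** Since $\rho_*/\pi$ is irrational, the sequence $(l\bmod n,\ s_l\bmod S)$, $l\ge1$, is dense. Every pair therefore has arbitrarily late encounters in the interior of each $\mathcal I_r$.

For each pair, each $r\in\{1,2\}$ and each choice of signs $(e_1,e_2)$, select one encounter in the interior of $\mathcal I_r$. Select them at distinct times, and call them *guards*. The guards with $e_2=-1$ will be twisted, and the others untwisted.

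After the last guard, select further encounters in the interior of $\mathcal I_1$, again at distinct times. Call them *letters*; they will be twisted. By Step 1, we can choose the letters so that the twisted guards and the letters make (3.1) equal to $\beta$ modulo full twists.

Now let $P\equiv1\pmod n$ be a large prime and put $J=2kP$. Choose $Q\equiv1\pmod{2n}$, not divisible by $P$, within a bounded distance of $J\pi/(n\rho_*)$. Then (2.4) holds at an amplitude $\alpha_0$ that tends to $\alpha_*$ as $P\to\infty$. For large $P$, there are no resonances of order at most six, the selected indices are less than $J$, and all the open conditions above still hold. Fix such a $P$.

**Step 4. Rational independence.** Restrict $\psi$ to a small interval near $\psi_*$ on which $h_0(s_l)\ne1$ for $1\le l\le J$. We claim that, for all but countably many such $\psi$, the number $1$ and the active ratios $s_l/S$ are rationally independent.

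If not, some nontrivial integer combination
$$\sum_{l\ \mathrm{active}}r_l\,\Phi^{-1}(l\pi/n-\psi)$$
takes one value at uncountably many $\psi$. By analyticity it is constant on $\mathbf R$. Differentiate in $\psi$ and take the first Fourier coefficient. Since $(\Phi^{-1})'=R^2$, Lemma 2.2(c) and (2.4) give
$$\sum_{l\ \mathrm{active}}r_l\,e^{2\pi\mathrm ilQ/J}=0 .$$
The residues $lQ\bmod J$ in this sum are distinct and lie in an interval of length less than $J/(8n)$. Thus $e^{2\pi\mathrm i/J}$ is a root of a nonzero integer polynomial of degree less than $J/(8n)$. But its degree over $\mathbf Q$ is $\varphi(J)\ge P-1\ge J/(4n)$. This proves the claim. Fix such a $\psi$.

**Step 5. Prescribing the phases.** We have $s_l/\delta=Ts_l/(QS)$, and $s_l/S$ is smooth in $\delta$. By (2.7),
$$c_l=2\pi N\,\frac{s_l}{QS}\Big|_{\delta=0}+\text{const}+o(1),$$
uniformly in $\kappa$. Kronecker's theorem states that the positive integer multiples of a vector are dense in the torus whenever its coordinates and $1$ are rationally independent. So the active $c_l$ converge to any prescribed limits along some sequence $N\to\infty$. Passing to a subsequence, the other $c_l$ converge too.

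Let $\mu>0$ be small. We prescribe the limits through the phases (2.9) at $u=0$, $b=b^0$.

- At a guard, $\vartheta=e_1(\chi(h_0)+e_2\mu)$.
- At a letter, $\vartheta=0$.
- At every other active time, all encounters are untwisted and off the walls.

The last choice is possible because at most $n/2$ pairs meet at once, and each excludes an arc of length less than $2\pi/n$. At the time of a guard or letter, the remaining pairs are untwisted by the separation of (3.2). Inactive encounters are untwisted for every phase.

The braid is now the required one. As $\mu\to0$, every encounter other than a guard stays a fixed distance from the walls.

**Step 6. The minimum.** The variable $x$ and the mean $\langle b\rangle$ of the $b_j$ enter (2.10) only through separate quadratic forms. These forms are positive definite because $K>0$ and $n\ge3$. Write the remaining variables as
$$(u,\ b-b^0-\langle b\rangle)=\mu w .$$
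For a guard $\mathfrak g$, the function $e_2(e_1\vartheta-\chi(h))/\mu$ tends to $1+L_{\mathfrak g}(w)$. Here $L_{\mathfrak g}$ is one of the forms (3.3), applied to $\ell_{ij}$ and to the linearization of $f_{ij}$. By Lemma 2.4(b), the first and second $w$-derivatives of $W$ converge to those of
$$\mathcal B(w)=-\sum_{\mathfrak g}C_{\mathfrak g}\log\big(1+L_{\mathfrak g}(w)\big),\qquad C_{\mathfrak g}>0.$$
The convergence is locally uniform on the polyhedron $\mathcal P=\{w: L_{\mathfrak g}(w)>-1\text{ for all }\mathfrak g\}$.

Suppose that $L_{\mathfrak g}(w)\ge0$ for all $\mathfrak g$. By Step 2, all the $\ell_{ij}$ and all the linearized $f_{ij}$ vanish. The second condition makes the $b$-component of $w$ zero. The first says that $u$ keeps every chord of $a^0$ parallel to itself. Such a $u$ is a dilation plus a translation, as one sees on each triangle, so $u\in\mathcal X\cap\mathcal X^\perp=\{0\}$.

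Therefore $\mathcal P$ is bounded and $\mathcal B$ has a positive definite Hessian. The function $\sum_r\mathcal B\circ\sigma^r$ has a unique minimum on $\bigcap_r\sigma^{-r}\mathcal P$, and this minimum is nondegenerate. For small $\mu$ it continues to a nondegenerate local minimum $\xi_*$ of $\overline W$, continuously in $\kappa$. Local uniqueness shows that $\sigma$ fixes $\xi_*$. No wall separates $\xi_*$ from $w=0$, so the same encounters are twisted. Fix such a $\mu$. ∎

*Proof of Theorem 2.7.* Restore $m=\delta^{13/2}$. Apply the map $\Psi$ of Lemma 2.1 to the planets and to each small body.

**The section.** Eliminate rotations by fixing $\lambda_+$ at its initial reference value. Take the section on which $I_+-I_-$ has its initial reference value. It is transverse to the flow because $V'(2\phi(0))\ne0$.

Let $C$ be the angular momentum. Up to additive constants, the leading terms of $C/\delta$ and $(H-C)/\delta^2$ are
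$$\sum_\pm m_\pm I_\pm\qquad\text{and}\qquad \sum_\pm m_\pm\big(\tfrac12|\zeta_\pm|^2-\tfrac32I_\pm^2\big)-m_+m_-V(2\phi).$$
The small bodies contribute $O(m)$ to these normalized integrals. Fix both at their reference values. They then determine $\theta_-$ and the common level of $I_\pm$.

We use $(\hat\zeta,\xi)$ as coordinates on the section, where $(\zeta_+,\zeta_-)=\delta^5\hat\zeta$. We take $\hat\zeta$ bounded and $\xi$ near $\xi_*$. The small bodies contribute $O(m)$ to the equations of the planets. So the planets stay within $O(\delta^5)$ of the reference motion during bounded slow time.

**The equation of the swarm.** Write the sum of the forms $\Omega_0$ in the coordinates $\xi$ as $\langle\,\cdot\,,\mathcal S\,\cdot\,\rangle$. The constant matrix $\mathcal S$ is bounded and commutes with $\sigma$, and $\mathcal S^{-1}=O(\delta^{-2})$. The equation of the swarm is
$$\mathcal S\xi'=\eta\nabla_\xi\Big(U+\sum_j\big(K\delta^{-3/2}(|a_j|^2-1)^2+\kappa|b_j|^2\big)\Big)+O(\delta^4).\tag{3.4}$$

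To check the remainder, note first that (2.6) has an error $O(\delta^4)$. The displacement of the planets, the smooth terms containing $m$, and the averaging error change (2.3) by $O(\delta^5)$. They therefore change the equations for $(a,b)$ by $O(\delta^4)$. Finally, through $\Psi$, the displacement of the planets changes the positions in $U$ by $O(\delta^7)$. The mutual distances are at least $c\delta^2$, so this effect is smaller still. The same bounds hold for first derivatives with respect to the section coordinates.

By Lemma 2.5, $\xi$ changes by $O(\eta\delta^{-2})=O(\delta^{3/2})$ during one passage. By the same lemma and Gronwall's inequality, its derivative with respect to the initial data also changes by $O(\delta^{3/2})$. In particular, no collision occurs. When integrating (3.4), we may thus hold $\xi$ fixed on the right side, with an error $o(\eta)$ in $C^1$.

**The return map.** After $Q$ oscillations of the planets, the solution returns to the section at the slow time $QS+O(\delta^5)$. The return time and the rotation angle are therefore both $T+O(\delta^4)$. These corrections change $(a,b)$ by $O(\delta^4)$.

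Let $\Pi$ be this return map, followed by the relabelling $j\mapsto j+k$. By Lemmas 2.2(e), 2.3 and 2.5,
$$\Pi(\hat\zeta,\xi)=(e^{2\pi\mathrm ik/n}\hat\zeta_1,\ \sigma\xi_1),$$
where, in $C^1$ and uniformly in $\kappa$,
$$\hat\zeta_1-\hat\zeta=\mathrm i\delta QS(G-g)\hat\zeta+O(\delta^{3/2}),\qquad \mathcal S(\xi_1-\xi)=\eta\big(\nabla W(\xi)+o(1)\big).$$
Put $B=\mathrm inQS(G-g)$ and $(\hat\zeta_n,\xi_n)=\Pi^n(\hat\zeta,\xi)$. Then, again in $C^1$,
$$\delta^{-1}(\hat\zeta_n-\hat\zeta)=B\hat\zeta+O(\delta^{1/2}),\qquad \eta^{-1}\mathcal S(\xi_n-\xi)=\nabla\overline W(\xi)+o(1).\tag{3.5}$$

Both $B$ and $D^2\overline W(\xi_*)$ are invertible. By the implicit function theorem, $\Pi^n$ has exactly one fixed point in a fixed small neighbourhood of $(0,\xi_*)$. This point tends to $(0,\xi_*)$ and is continuous in $\kappa$. Its image under $\Pi$ is a fixed point of $\Pi^n$ in the same neighbourhood, so the point is fixed by $\Pi$. This is (2.11). ∎

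## 4. Linear Stability

Along a planar solution, the variational equation splits into a planar part and a vertical part.

**Definition 4.1.** A relative periodic solution is *linearly stable in the plane* if its linearized return map is diagonalizable with all eigenvalues on the unit circle. The return map is taken at fixed centre of mass, energy and angular momentum, modulo rotations. The solution is *linearly stable in space* if the vertical monodromy, in the rotating frame, also has this property.

We use a classical observation underlying Krein's theory. A linear map $M$ that preserves a two-form $\Omega$ also preserves the quadratic form $\Omega(w,Mw)$. If this quadratic form is definite, then $M$ is orthogonal for it. In that case $M$ is diagonalizable with spectrum on the unit circle.

*Proof of Theorem 2.8.* **Planar variations.** It suffices to consider $M=D\Pi^n$ at the fixed point. By (3.5),
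$$\delta^{-1}(M-1)=\begin{pmatrix}B&0\\0&0\end{pmatrix}+O(\delta^{1/2}).\tag{4.1}$$
By Lemma 2.2(e), the real $4\times4$ matrix $B$ has four distinct nonzero imaginary eigenvalues. They give four simple eigenvalues of $M$, each at distance at least $c\delta$ from the rest of the spectrum. Since $M$ is symplectic, its spectrum is invariant under $\lambda\mapsto1/\bar\lambda$. This reflection moves each of the four eigenvalues by $o(\delta)$, so it fixes them. Hence they lie on the unit circle.

Let $E$ be the complementary invariant subspace. By (4.1), it is a graph $d\hat\zeta=O(\delta^{1/2})\,d\xi$. On $E$, the differentials of all the planetary variables $(\theta_\pm,I_\pm,\zeta_\pm)$ are therefore $O(\delta^{11/2})\,d\xi$.

Let $\Omega$ be the symplectic form on the section, divided by $m\delta^3$. On $E$, the planets contribute
$$O\big(\delta\cdot\delta^{11}/(m\delta^3)\big)=O(\delta^{5/2})$$
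to $\Omega$. The mixed terms created by $\Psi$ contribute $O(\delta^{-1}\delta^{11/2})$. Thus $\Omega|_E$ has the matrix $\mathcal S+O(\delta^{5/2})$ in the coordinates $\xi$.

On $E$ we also have $M-1=O(\delta^{3/2})$. So (3.5) gives, for $w\in E$,
$$\Omega(w,Mw)=\Omega\big(w,(M-1)w\big)=\eta\,D^2\overline W(\xi_*)(w,w)+\big(o(\eta)+O(\delta^4)\big)|w|^2 .$$
Since $\eta=\delta^{7/2}$, this form is positive definite. This proves stability in the plane.

**Vertical variations.** Let $(Z_i,w_i)$ be the vertical components of $(q_i,v_i)$. Their quadratic Hamiltonian is
$$\frac12\sum_im_i\Big(w_i^2+\frac{Z_i^2}{|q_i|^3}\Big)+\frac{\delta^2}2\Big(\Big(\sum_im_iw_i\Big)^2+\sum_{i<j}\frac{m_im_j(Z_i-Z_j)^2}{|q_i-q_j|^3}\Big).$$
Define inclination vectors $o_i\in\mathbf R^2$ by $Z_i=\langle o_i,q_i\rangle$ and $w_i=\langle o_i,v_i\rangle$. They are constant under Kepler motion. So their linear equations in the time $t$ have coefficients $O(\delta^2)$, except for the terms that couple two small bodies. By the distance bound in Lemma 2.5, those terms have integral at most
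$$C\delta^2m\int\frac{dt}{|q_i-q_j|^3}=O(\delta^2m\,\delta^{-6})=O(\delta^{5/2}).$$

Use the variables $\sqrt{m_i}\,o_i$. The couplings between planets and small bodies are then $O(\delta^2\sqrt m)$, and the symplectic form tends to the standard one. Over the time $nT^*$, the fundamental matrix is the identity plus the integral of the coefficient matrix, up to $O(\delta^2)$.

Average the leading coefficients over the fast longitude and over the reference motion. The result commutes with rotations and is infinitesimally symplectic. It therefore equals $\mathrm i\delta^2G^\perp$ for a Hermitian matrix $G^\perp$. This is the matrix in Lemma 2.2(e). It consists of a $2\times2$ block for the planets and the same $1\times1$ block for each small body.

Rotating back by $n\Theta$ and using (2.7), we obtain the vertical monodromy
$$M^\perp=1+\mathrm i\delta nQS\,(G^\perp-g)+o(\delta).$$
The matrix $G^\perp-g$ is negative definite. Hence the invariant form $\Omega(w,M^\perp w)$ is definite, which proves stability in space. ∎

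## 5. Classification of Solutions and Rotation Angles

Consider the frame that rotates about the centre of mass with angular velocity $(\Theta+2\pi r)/T^*$, where $r\in\mathbf Z$. By (2.11), the three large bodies are $T^*$-periodic in this frame, and the small bodies satisfy $x_j(t+T^*)=x_{j+k}(t)$.

Since $\xi=\xi_*+o(1)$, the solution has the same twisted encounters as the motion in Theorem 2.6. Changing $r$ by one changes the braid by a full twist. So for a suitable $r$ the braid is conjugate to $\beta$. Together with Theorem 2.8, this proves Theorem 1.1 and the first part of Theorem 1.2. The next theorem gives the remaining part.

**Theorem 5.1.** *For each large $N$ in the sequence, the angle $\Theta$ takes all values in some open interval as $\kappa$ ranges over $[1,2]$. In the inertial frame the solutions are classified as follows.*

(1) **[Quasi-periodic solutions]** *If $\Theta/\pi$ is irrational, the solution is quasi-periodic.*

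(2) **[Periodic solutions]** *Suppose that $\Theta=2\pi r/r'$, where $r,r'$ are integers and $r'>0$ is coprime to $n$. Then the solution is periodic.*

- *If $k=1$, the small bodies form a simple choreography.*
- *If $1<k<n$, they form $k$ simple choreographies of $n/k$ bodies each.*
- *If $k=n$, each small body returns to its own initial state after the time $r'T^*$.*

(3) **[Linear stability]** *All these solutions are linearly stable in the plane and in space.*

*Proof.* By (2.7), the values of $T$ at $\kappa=1$ and $\kappa=2$ differ by at least $c\delta^{5/2}$. The function $\Theta=T+O(\delta^4)$ is continuous in $\kappa$, so its range contains an interval.

Part (1) follows from (2.11). In case (2), the same identity gives
$$q_\pm(t+r'T^*)=q_\pm(t),\qquad q_j(t+r'T^*)=q_{j+r'k}(t).$$
The permutation $j\mapsto j+r'k$ has $k$ cycles of length $n/k$, which proves (2). Part (3) follows from Theorem 2.8, because linear stability passes to powers of the return map. ∎

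The angles in case (2) are dense, so such an angle is attained. This completes the proof of Theorem 1.2.

## Appendix A: The reference motion

We prove Lemma 2.2. We first choose $\alpha>0$ small and then $\varepsilon>0$ small. All the conclusions are open conditions.

Put $\mathsf s=\sin(\theta/2)$ and $\mathsf c=\cos(\theta/2)$. The first five derivatives of $1/(2\mathsf s)$ are
$$-\frac{\mathsf c}{4\mathsf s^2},\quad \frac{2-\mathsf s^2}{8\mathsf s^3},\quad -\frac{\mathsf c(6-\mathsf s^2)}{16\mathsf s^4},\quad \frac{24-20\mathsf s^2+\mathsf s^4}{32\mathsf s^5},\quad -\frac{\mathsf c(120-60\mathsf s^2+\mathsf s^4)}{64\mathsf s^6}.$$
Thus $V'(\pi/3)=0$ and $V''(\pi/3)=9/4$. The values $V_r=V^{(r)}(\pi/6)$ are
$$V_1\approx-3.10488,\quad V_2\approx14.8026,\quad V_3\approx-80.320,\quad V_4\approx608.98,\quad V_5\approx-5823.1 .$$
At $\alpha=\varepsilon=0$, the frequency $\nu_0$ of the planets and the frequency $\nu$ of the small body satisfy $\nu_0^2=27/2$ and $\nu^2=6V_2$. The ratio $\nu/\nu_0\approx2.565$ has no resonance of order at most four.

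**Parts (a) and (b).** For $\varepsilon=0$, the midpoint of the planets is a solution for the small body, with $A_1=6V''(\phi)$. For small $\alpha$ it is elliptic, so it continues to small $\varepsilon$.

At $\varepsilon=0$, the trace of its monodromy is analytic in $\alpha\in(0,\pi/3)$. As $\alpha\to\pi/3$, the planets approach a separatrix and $S\to\infty$. Since $V''$ has a positive lower bound on $(0,\pi/2]$, the rotation number of the linear equation tends to infinity. So the trace is not constant, and $d\rho/d\alpha\ne0$ for small $\alpha>0$.

At $\alpha=\varepsilon=0$ the equation is $y''+\nu^2y+V_4y^3+\dots=0$. Its Hamiltonian is $-\frac32I^2-V_2y^2-\frac1{12}V_4y^4+\cdots$. Since $V_4>0$, we get $K>0$, and this persists by continuity.

**Parts (c) and (d).** Write $\theta_*-\frac12(\theta_++\theta_-)=\varepsilon X+O(\varepsilon^2)$. From (2.3),
$$X''+6V''(\phi)X=-6V'(\phi)+3V'(2\phi),$$
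$$A_1=6V''(\phi)+O(\varepsilon^2),\qquad A_2=3\varepsilon\big(V'''(\phi)+V''''(\phi)X\big)+O(\varepsilon^2).$$
Expand to first order in $\alpha$:
$$\phi=\frac\pi6+\alpha\cos\nu_0s,\qquad X=X_0+\alpha X_1\cos\nu_0s,\qquad R=\nu^{-1/2}(1+\alpha R_1\cos\nu_0s).$$
The equation for $X$ and the equation $R''+A_1R=R^{-3}$ give
$$X_0=-\frac{V_1}{V_2}\approx0.20975,\qquad X_1=-1-\frac{6V_3X_0}{\nu^2-\nu_0^2}\approx0.3422,\qquad R_1=-\frac{6V_3}{4\nu^2-\nu_0^2}\approx1.410 .$$
Since $R_1\ne0$, part (c) follows.

In the limit $\varepsilon\to0$, the function $A_2R^5/\varepsilon$ is a nonzero multiple of $1+\alpha C_1\cos\nu_0s+O(\alpha^2)$, where
$$C_1=\frac{V_4+V_5X_0+V_4X_1}{V_3+V_4X_0}+5R_1\approx\frac{-404.1}{47.41}+7.05\approx-1.47 .$$
So $A_2R^5$ is not constant. If $\operatorname{Im}p$ vanished identically, the imaginary part of the equation for $p$ would make $p$ constant, and then $A_2R^5$ would be constant. The same imaginary part shows that $\operatorname{Im}p$ has mean zero in $\Phi$. Hence $\operatorname{Im}p$ changes sign, which proves (d).

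**Part (e).** The quantities $G$, $g$ and $G^\perp$ are continuous in $(\alpha,\varepsilon)$, and the matrices are Hermitian for the mass inner product. It therefore suffices to take $\alpha=\varepsilon=0$. The reference motion then approximates, to high order, an exact relative equilibrium of the restricted problem. If that equilibrium has angular velocity $n_0$, a mode with precession rate $\delta^2r$ has frequency $n_0-\delta^2r+o(\delta^2)$ in the rotating frame.

The large bodies form a Lagrange triangle. Normalize its side to $1$, so that $n_0^2=1+2\delta^2$. By Routh's classical formula, its reduced planar frequencies are $n_0$ and the roots $\varpi$ of
$$\varpi^4-n_0^2\varpi^2+\tfrac{27}4\big(2\delta^2+O(\delta^4)\big)n_0^4=0 .$$
So $G$ has eigenvalues $0$ and $27/4$. Both vertical frequencies of the triangle equal $n_0$, so the planetary block of $G^\perp$ vanishes.

Let $r_*$ be the distance of the small body from the star. Its distance from either planet is $r_0+O(\delta^2)$, where $r_0=2\sin(\pi/12)$. Radial balance gives
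$$r_*^{-3}=n_0^2-2\delta^2\Big(\frac1{2r_0}+\cos\frac\pi6\Big)+O(\delta^4).$$
The squared vertical frequency of the small body is the sum of mass divided by distance cubed over the three large bodies:
$$\varpi_\perp^2=n_0^2+2\delta^2g_\perp+O(\delta^4),\qquad g_\perp=\frac1{r_0^3}-\frac1{2r_0}-\cos\frac\pi6\approx5.38 .$$
So its block of $G^\perp$ is $-g_\perp$. The squares of its two planar frequencies add up to $2n_0^2-\varpi_\perp^2$, and the smaller square is $6V_2\delta^2+o(\delta^2)$. Hence
$$g=3V_2+g_\perp\approx49.8 .$$
This exceeds $0$, $27/4$ and $-g_\perp$, which proves (e). ∎

## Appendix B: A single encounter

We prove Lemma 2.4. Put $r=\tau+\vartheta$, so that
$$\gamma=1-h\cos r+\mathrm i\big(\tfrac32(\vartheta-r)+2h\sin r\big).$$
The curve runs from $+\mathrm i\infty$ to $-\mathrm i\infty$. For $h<1$ it stays in the right half-plane, and its argument changes by $-\pi$.

For $h>1$, it lies in the left half-plane exactly when $|r-2\pi j|<\arccos(1/h)$ for some integer $j$. On such an interval it enters at height $\frac32(\vartheta-2\pi j-\chi)$ and leaves at height $\frac32(\vartheta-2\pi j+\chi)$. It meets the origin exactly when one of these heights is zero. The excursion adds one clockwise turn exactly when the two heights have opposite signs. This proves (a).

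Off the walls, the integrand of $F$ and its parameter derivatives are $O(\tau^{-2})$, so $F$ is smooth. On a wall, the curve passes through the origin once, at a time $\tau_0$. Its velocity $v$ there has real part $\pm\sqrt{h^2-1}\ne0$. Changing $\vartheta$ translates the curve along the imaginary axis. So the signed miss distance is a smooth defining function of the wall, and we may take $L$ to be its differential.

At the parameter $P_0+\mu P$, substitute $\tau=\tau_0+\mu\tau'$. Then $\gamma/\mu$ converges, with its $P$-derivatives, to a straight line with velocity $v$ and miss distance $L(P)$. The first and second $P$-derivatives of $\mu/|\gamma|$ are bounded by $C/(1+\tau'^2)$. By dominated convergence, those of $F(P_0+\mu P)$ converge to the derivatives of
$$\int_{\mathbf R}\Big(\frac1{\sqrt{L(P)^2+|v|^2\tau'^2}}-\frac1{\sqrt{1+|v|^2\tau'^2}}\Big)d\tau'=-\frac2{|v|}\log|L(P)| .$$
This proves (b). ∎

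## References

1. J. Birman, *Braids, Links, and Mapping Class Groups*, Princeton University Press, 1974.
2. A. Chenciner, J. Gerver, R. Montgomery, C. Simó, Simple choreographic motions of $N$ bodies: a preliminary study, in *Geometry, Mechanics, and Dynamics*, Springer, 2002.
3. A. Chenciner, R. Montgomery, A remarkable periodic solution of the three-body problem in the case of equal masses, *Ann. of Math.* 152 (2000).
4. D. Ferrario, S. Terracini, On the existence of collisionless equivariant minimizers for the classical $n$-body problem, *Invent. Math.* 155 (2004).
5. M. Hénon, J.-M. Petit, Series expansions for encounter-type solutions of Hill's problem, *Celestial Mech.* 38 (1986).
6. Y. Kajihara, E. Kin, M. Shibayama, A study of braids arising from simple choreographies of the planar Newtonian $N$-body problem, arXiv:2505.01867.
7. T. Kapela, C. Simó, Computer assisted proofs for nonsymmetric planar choreographies and for stability of the Eight, *Nonlinearity* 20 (2007).
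8. P.-V. Koseleff, D. Pecker, Every knot is a billiard knot, arXiv:1106.5600.
9. Z. Meng, Linear stability of double-double orbits in the equal-mass four-body problem via index theory, arXiv:2610.29620.
10. R. Moeckel, Linear stability of relative equilibria with a dominant mass, *J. Dynam. Differential Equations* 6 (1994).
11. R. Moeckel, R. Montgomery, Realizing all reduced syzygy sequences in the planar three-body problem, *Nonlinearity* 28 (2015).
12. J. Montaldi, K. Steckles, Classification of symmetry groups for planar $n$-body choreographies, arXiv:1305.0470.
13. C. Moore, Braids in classical dynamics, *Phys. Rev. Lett.* 70 (1993).
14. T. Ouyang, Z. Xie, A new variational method with SPBC and many stable choreographic solutions of the Newtonian 4-body problem, arXiv:1306.0119.
15. G. Roberts, Linear stability analysis of the figure-eight orbit in the three-body problem, *Ergodic Theory Dynam. Systems* 27 (2007).
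16. P. Robutel, L. Niederman, A. Pousse, Rigorous treatment of the averaging process for co-orbital motions in the planetary problem, arXiv:1506.02870.
17. V. Rom-Kedar, D. Turaev, Stable motions of high energy particles interacting via a repelling potential, arXiv:2208.14993.
18. C. Simó, New families of solutions in $N$-body problems, in *European Congress of Mathematics (Barcelona, 2000)*, Birkhäuser, 2001.
19. M. Soret, M. Ville, Lissajous and Fourier knots, arXiv:1507.00880.
20. G. Yu, Simple choreographies of the planar Newtonian $N$-body problem, *Arch. Ration. Mech. Anal.* 225 (2017).
21. Linear and KAM stability of spatial three-body orbits, and their continuation to unequal masses, arXiv:2612.37210.
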